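\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}{Assumption}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\e}[1]{\mathrm{e}^{#1}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bbE}{\mathbb{E}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\rc}{\rho_{\mathrm c}}
\newcommand{\zc}{z_{\mathrm c}}
\newcommand{\todi}{\stackrel{\mathrm d}{\longrightarrow}}
\newcommand{\topr}{\stackrel{\mathrm p}{\longrightarrow}}

\begin{document}

\title[Elementary proofs for random partitions]{Condensation and the largest
component of random partitions: elementary proofs}
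\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ercolani, Jansen, and Ueltschi found the limit laws of the largest component
of a supercritical spatial random partition. We prove their theorem from
Markov's inequality and one change of measure, without local limit theorems.
All stretched exponential weights are included, together with the shift given
by the Cram\'er series. We also give a short proof of their general
condensation theorem.
\end{abstract}

\maketitle

{\footnotesize 2020 Math.\ Subj.\ Class.: 60F05, 60F10, 82B05.}

\tableofcontents

\section{Introduction}

We revisit the spatial random partitions of Ercolani, Jansen, and Ueltschi
\cite{EJU}. Particles are grouped into components that sit at lattice sites,
and the only interaction comes from fixing the number of particles. The
marginals describe the ideal Bose gas, the zero-range process, and droplet
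models. Beyond a critical density, the surplus of particles goes into large
components. In a box with heavy-tailed weights it goes into a single one, and
the main theorem of \cite{EJU} gives the fluctuations of its size. Our purpose
is to prove these facts by simple means.

The model and its Poisson representation are recalled in Section
\ref{sec:setting}. The existence of the transition, for general potentials and
weights, is the subject of Section \ref{sec:cond}. One needs to know that the
constraint on the number of particles is not exponentially unlikely, and we
obtain this by inserting components one at a time.

The largest component is treated in Section \ref{sec:square}, which does not
depend on Section \ref{sec:cond}. The proof in \cite{EJU} passes through the
most occupied site and relies on precise local large deviations for sums of
heavy-tailed variables. We work with the components directly, and call a
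component large if it exceeds two thirds of the surplus. Crude bounds show that
exactly one is large. Its size is then determined by the others, so the
constraint turns into an explicit weight on independent variables. After an
exponential tilt, this weight is asymptotically constant. The results on the
most occupied site come out as a consequence.

The external inputs are the law of large numbers, the central limit theorem,
and L\'evy's continuity theorem. Earlier work is discussed next to the
statements. The results of \cite{EJU} on Markov processes and on the occupation
of the origin in a trap are not considered here.

\section{Random spatial partitions}
\label{sec:setting}

\subsection{Setting}

A spatial partition of $n$ is described by non-negative integers
$(r_{xj})_{x\in\bbZ^d,\,j\geq1}$ with $\sum_{x,j} j r_{xj}=n$, where $r_{xj}$
counts the components of size $j$ at site $x$. Given a potential
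$V:\bbR^d\to[0,\infty]$ and weights $\theta_j\geq0$, not all zero, its
probability is
\begin{equation}\label{eq:model}
\bbP_{L,n}\bigl((r_{xj})\bigr)=\frac1{Z_{L,n}}\prod_{x,j}\frac1{r_{xj}!}
\Bigl(a_j\,\e{-jV(x/L)}\Bigr)^{r_{xj}},\qquad a_j=\frac{\theta_j}{j}.
\end{equation}
We write $R_{xj}$ for the corresponding random variables, and
\[
R_j=\sum_x R_{xj},\qquad H_x=\sum_j jR_{xj},\qquad
N_k=\#\{x:H_x=k\},\qquad N=\sum_j jR_j .
\]
The volume is $v=L^d$. Limits are taken as $n=\rho v\to\infty$ with $\rho>0$
fixed, along values for which \eqref{eq:model} is defined; in particular
$Z_{L,n}>0$. Inequalities are meant for large $n$, and $c,C$ denote positive
constants independent of $n$.

\subsection{Poisson random variables}

Let $z>0$ be such that the numbers $a_jz^j\e{-jV(x/L)}$ are summable over $x$
and $j$. Under the grand-canonical measure $\bbP_L^z$, the $R_{xj}$ are
independent Poisson variables with these means. Comparing the Poisson
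probabilities with \eqref{eq:model} gives the classical conditioning relation
\cite{ABT,EJU},
\begin{equation}\label{eq:conditioning}
\bbP_{L,n}=\bbP_L^z(\,\cdot\mid N=n).
\end{equation}
We use two identities for a Poisson variable $X$ of mean $\lambda$:
\begin{equation}\label{eq:poisson}
\bbE[Xf(X)]=\lambda\,\bbE[f(X+1)],\qquad
\bbE[\e{sX}]=\exp\bigl(\lambda(\e{s}-1)\bigr).
\end{equation}
Define $h_k$ by $\sum_{k\geq0}h_ks^k=\exp(\sum_j a_js^j)$. The second identity
shows that
\begin{equation}\label{eq:gk}
\bbP_L^z(H_x=k)=g_k\bigl(z\,\e{-V(x/L)}\bigr),\qquad
g_k(s)=h_ks^k\exp\Bigl(-\sum_j a_js^j\Bigr).
\end{equation}
We set $g_k(s)=0$ at those $s>0$ where the last series diverges.

\section{Condensation}
\label{sec:cond}

The fractions of particles in large components and at highly occupied sites are
\[
\nu_\infty=\lim_{J\to\infty}\lim_{n\to\infty}
\bbE_{L,n}\Bigl[\frac1n\sum_{j>J}jR_j\Bigr],\qquad
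\mu_\infty=\lim_{J\to\infty}\lim_{n\to\infty}
\bbE_{L,n}\Bigl[\frac1n\sum_{k>J}kN_k\Bigr].
\]
Let
\[
w_j^L=\frac1v\sum_{x\in\bbZ^d}\e{-jV(x/L)},\qquad
w_j=\int_{\bbR^d}\e{-jV(x)}\dd x,\qquad
\rho(z)=\sum_j\theta_jw_jz^j .
\]
Sizes below $j_0=\min\{j:\theta_j>0\}$ never occur, and we omit them throughout
this section. The hypotheses are those of \cite[Section 5]{EJU}.

\begin{assumption}\label{ass}
The potential vanishes and is continuous at $0$. For every $j$, we have
$w_j^L\to w_j$ as $L\to\infty$. The series $\rho(z)$ has radius of convergence
$\zc\in(0,\infty]$.
\end{assumption}

The critical density is $\rc=\rho(\zc)\in(0,\infty]$. We define
$z_0\in(0,\infty)$ by $\rho(z_0)=\min(\rho,\rc)$. The next two statements are
Theorems 5.1 and 5.2 of \cite{EJU}.\footnote{The factor $k$ on the left side of
the second limit in Theorem \ref{thm:typical} is missing in \cite{EJU}.}

\begin{theorem}[Condensation]\label{thm:cond}
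Under Assumption \ref{ass}, $\nu_\infty=\mu_\infty=\max(0,1-\rc/\rho)$.
\end{theorem}

\begin{theorem}[Typical sizes]\label{thm:typical}
Under Assumption \ref{ass}, for all $j,k\geq1$, we have in
$\bbP_{L,n}$-probability
\[
\frac{jR_j}{n}\topr\frac1\rho\,\theta_jw_jz_0^j,\qquad
\frac{kN_k}{n}\topr\frac1\rho\int_{\bbR^d}k\,g_k\bigl(z_0\e{-V(x)}\bigr)\dd x .
\]
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:cond}]
Since $\sum_j jR_j=\sum_k kN_k=n$, bounded convergence shows that
$1-\nu_\infty$ and $1-\mu_\infty$ are the sums, over $j$ and over $k$, of the
limits in Theorem \ref{thm:typical}. The first sum is $\rho(z_0)/\rho$. So is
the second: we have $\sum_k kg_k(s)=\sum_j\theta_js^j$ whenever the right side
is finite, which is the case at $s=z_0\e{-V(x)}$ for almost every $x$.
\end{proof}

As in \cite{EJU}, we prove Theorem \ref{thm:typical} by dividing a
concentration bound by $\bbP_L^z(N=n)$; see \cite{GSS} and
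\cite[Theorem 11.4]{Janson} for related results on identically distributed
variables. The difficulty lies in the denominator. In \cite{EJU} it is
estimated by computing the free energy, using Stirling's formula, an entropy
functional, and a continuity theorem from \cite{BCP}. Sun \cite{Sun} also
applies Stirling's formula to a nearly optimal configuration. We use instead a
single term of the recursion for compound Poisson laws that is often named
after Panjer \cite{Panjer}.

Observe first that $w_j^L\leq w_{j_0}^L\leq C$. By continuity at $0$, we also
have $w_j\geq c_\eps\e{-\eps j}$ for every $\eps>0$. Hence $\sum_j\theta_jz^j$
has radius of convergence $\zc$. When $z<\zc$, dominated convergence therefore
lets us replace $w_j^L$ by $w_j$ in the limit of each series below.

\begin{lemma}\label{lem:lower}
$\displaystyle\lim_{z\nearrow z_0}\,\liminf_{n\to\infty}\,
\frac1v\log\bbP_L^z(N=n)=0$.
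\end{lemma}

\begin{proof}
Fix $z<z_0$ and let $p(i)=\bbP_L^z(N=i)$. The variable $N$ has mean
$(\rho(z)+o(1))v$ and variance $O(v)$. By Chebyshev's inequality there is an
integer $\ell=(\rho(z)+o(1))v$ with $p(\ell)\geq c/\sqrt v$. We climb from
$\ell$ to $n$ with the following consequence of \eqref{eq:poisson}: for
$k\leq i\leq n$,
\begin{equation}\label{eq:step}
p(i)\geq\frac1n\,\bbE_L^z\bigl[kR_k\one_{\{N=i\}}\bigr]
=\frac{\theta_kw_k^Lz^k}{\rho}\,p(i-k).
\end{equation}
Let $\mathcal J=\{j:\theta_j>0\}$ and fix $k\in\mathcal J$. Both $n$ and $\ell$
are multiples of $\gcd\mathcal J$, and every large multiple is a sum of
elements of $\mathcal J$. Since $\rho(z)<\rho$, we can write $n-\ell=qk+r$,
where $r$ is bounded and is such a sum. We apply \eqref{eq:step} $q$ times with
step $k$, and a bounded number of times to cover $r$. This gives
\[
\liminf_{n\to\infty}\frac1v\log p(n)\geq
\bigl(\rho-\rho(z)\bigr)\,\frac1k\log\frac{\theta_kw_kz^k}{\rho}.
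\]
If $\rho\leq\rc$, the first factor tends to $0$ as $z\nearrow z_0$. If
$\rho>\rc$, we let $k\to\infty$ along a sequence with
$(\theta_kw_k)^{1/k}\to1/\zc$. The bound becomes $(\rho-\rho(z))\log(z/\zc)$,
and now the second factor tends to $0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:typical}]
Let $X$ be $R_j$ or $N_k$, and let $F(z)$ be $a_jw_jz^j$ or
$\int g_k(z\e{-V})$, respectively. For $z<z_0$ we have $\bbE_L^zX/v\to F(z)$.
In the case of $N_k$, this follows from \eqref{eq:gk} by expanding $g_k$, which
is analytic in $|s|<\zc$, in powers $s^i$ with $i\geq k$. Further,
$F(z)\to F(z_0)$ as $z\nearrow z_0$, because $g_k$ is left-continuous and
$g_k(s)\leq h_ks^k$.

Under $\bbP_L^z$, the variable $X$ is Poisson or a sum of independent
indicators. In both cases, for $|s|\leq1$,
\[
\log\bbE_L^z\,\e{s(X-\bbE_L^zX)}\leq(\e{s}-1-s)\,\bbE_L^zX\leq s^2\,\bbE_L^zX .
\]
Let $0<\eps<1$ and $A=F(z_0)+1$. By Lemma \ref{lem:lower} we can fix $z<z_0$
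such that $|F(z)-F(z_0)|<\eps$ and $\bbP_L^z(N=n)\geq\e{-\eps^2v/(8A)}$.
Markov's inequality with $s=\pm\eps/(2A)$ and Eq.~\eqref{eq:conditioning} give
\[
\bbP_{L,n}\bigl(|X/v-F(z_0)|>2\eps\bigr)
\leq\frac{2\,\e{-\eps^2v/(4A)}}{\bbP_L^z(N=n)}\longrightarrow0 .\qedhere
\]
\end{proof}

\section{Square potentials}
\label{sec:square}

\subsection{Fluctuations of the largest component}

We now take $\e{-V}$ to be the indicator function of $(-\frac12,\frac12]^d$ and
$L$ an integer, so that there are $v$ equivalent sites. The weights are either
\emph{algebraic}, $\theta_j=j^{-\alpha}$ with $\alpha>1$, or \emph{stretched
exponential}, $\theta_j=j^\beta\e{-j^\gamma}$ with $0<\gamma<1$ and
$\beta\in\bbR$. (The values $\beta=0,1$ appear in \cite{EJU}.) Under
$\bbP=\bbP_L^1$, the $H_x$ are independent copies of a variable $H$ with mean
$\rc=\sum_j\theta_j$ and variance $\sigma^2=\sum_jj\theta_j\in(0,\infty]$. We
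suppose that $\rho>\rc$, and we set
\[
m=n-\rc v,\qquad T_L=\max\{j:R_j\geq1\},\qquad M_L=\max_xH_x .
\]
In this section it is enough that $n/v\to\rho$.

The statement involves a stable law and a deterministic shift. For
$1<\alpha<2$, let $Y$ be the centered stable variable
with\footnote{Eq.~(7.12) of \cite{EJU} has an extra factor $1/\alpha$ in the
exponent. The normalization \eqref{eq:stable} is the one that agrees with the
tail $\bbP(Y\geq y)\sim\alpha^{-1}y^{-\alpha}$ stated there.}
\begin{equation}\label{eq:stable}
\bbE\,\e{-sY}=\exp\int_0^\infty(\e{-su}-1+su)\frac{\dd u}{u^{1+\alpha}},
\qquad\operatorname{Re}s\geq0 .
\end{equation}
For stretched exponential weights, consider the formal power series
\[
\psi(t)=\sum_{i\geq1}\frac{t^i}{i!}\sum_jj^i\theta_j=\sigma^2t+\cdots
\]
and let $p=\lfloor1/(1-\gamma)\rfloor+2$. Let
$I(\tau)=\tau^2/(2\sigma^2)+\cdots$ be the polynomial whose derivative is the
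compositional inverse of $\psi$, truncated after degree $p-1$. Its higher terms
form the truncated Cram\'er series of $H$, and
\[
f_L(\Delta)=(m-\Delta)^\gamma+(v-1)\,I\Bigl(\frac{\Delta}{v-1}\Bigr)
\]
is the function in \cite[Eq.~(7.7)]{EJU}. The shift $\Delta_L$ is the minimizer
of $f_L$ on $[0,\eps v]$, for a small fixed $\eps>0$. Lemma \ref{lem:shift}
below shows that it is unique, and that it is the minimizer singled out in
\cite[Eq.~(7.10)]{EJU}.

\begin{theorem}[Largest component]\label{thm:main}
Let $\rho>\rc$, and let $U_L$ stand for either $T_L$ or $M_L$. The following
limits hold under $\bbP_{L,n}$.
\begin{itemize}
\item[(a)] For algebraic weights with $1<\alpha<2$,
\[ \frac{m-U_L}{v^{1/\alpha}}\todi Y. \]
\item[(b)] For algebraic weights with $\alpha>2$, and for stretched exponential
weights with $\gamma<\frac12$,
\[ \frac{U_L-m}{\sigma\sqrt v}\todi\mathcal N(0,1). \]
\item[(c)] For stretched exponential weights with $\frac12\leq\gamma<1$,
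\[ \frac{U_L-m+\Delta_L}{\sigma\sqrt v}\todi\mathcal N(0,1). \]
\end{itemize}
In all cases, $M_L-T_L\todi H$.
\end{theorem}

This is Theorem 7.3 of \cite{EJU}, together with Theorem 7.1 and Proposition
7.2, from which it is deduced there. The part about $M_L$ is due to Nagaev
\cite{Nagaev} and to Armend\'ariz, Grosskinsky, and Loulakis \cite{AL,AGL}. It
rests on sharp asymptotics of $\bbP(N=n)$ \cite{Nagaev,Doney}. For stretched
exponential laws, these were later rederived by complex analysis \cite{EJU2};
the shorter arguments of \cite{BKLP} give logarithmic asymptotics only. Tails
of power-law type are treated in \cite[Theorem 19.34]{Janson} and in
\cite{BBY}. Sun \cite{Sun} obtains the fluctuations of $T_L$ for such tails,
with a local one-big-jump estimate as a hypothesis. Several of these works also
cover densities that approach $\rc$, which we do not attempt.

We deduce the theorem from a description of all the other components. Let
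\[
K=\tfrac23m,\qquad S_k=\sum_{j\leq k}jR_j,\qquad S=S_K,\qquad
b_k(t)=\sum_{j\leq k}\theta_j\e{tj}.
\]
We call $\omega=(R_{xj})_{j\leq K}$ the \emph{bulk}; its mass is $S$. Let
$\bbQ_t$ be the law of $\omega$ under which the $R_{xj}$ are independent
Poisson variables with means $a_j\e{tj}$. Then $\bbQ_0$ is the law of $\omega$
under $\bbP$, the density $\dd\bbQ_t/\dd\bbQ_0$ is proportional to $\e{tS}$,
and $S$ has mean $vb_K(t)$ under $\bbQ_t$.

Next we choose the tilt $t$, the predicted size $\mu$ of the largest component,
and a dominating sequence $\bar\theta_j$. For algebraic weights, we take $t=0$,
$\mu=m$, and $\bar\theta_j=\theta_j$. For stretched exponential weights, let
$t_+=(\frac34m)^{\gamma-1}$. If $j\leq K$, then
$t_+j\leq(\frac89)^{1-\gamma}j^\gamma$, so that
\begin{equation}\label{eq:dom}
\theta_j\e{sj}\leq\bar\theta_j:=\theta_j\exp\bigl((\tfrac89)^{1-\gamma}j^\gamma\bigr)
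\qquad(j\leq K,\ s\leq t_+).
\end{equation}
All moments of $(\bar\theta_j)$ are finite. By dominated convergence,
$b_K(s)\to\rc$ uniformly in $s\in[0,t_+]$. The continuous function
$y\mapsto y+vb_K(\gamma y^{\gamma-1})-n$ is therefore equal to $y-m+o(v)$,
uniformly on $[\frac34m,\frac54m]$, and it has a zero $\mu\sim m$. Thus we can
fix $\mu$ and $t$ with
\begin{equation}\label{eq:tilt}
t=\gamma\mu^{\gamma-1},\qquad\mu+vb_K(t)=n .
\end{equation}
In words, the chemical potential of the bulk equals the cost of adding one
particle to the droplet, and the two masses add up to $n$.

\begin{proposition}\label{prop:bulk}
Under $\bbP_{L,n}$, the probability that exactly one component is larger than
$K$ tends to $1$, and the total variation distance between the law of $\omega$
and $\bbQ_t$ tends to $0$.
\end{proposition}

The idea of reading off the fluctuations from a total variation approximation
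of the bulk is that of Armend\'ariz and Loulakis \cite{AL}. Their approximation
has no tilt, and it is noted in \cite{AGL} that it does not extend to
$\gamma\geq\frac12$. The link between our tilt and the Cram\'er series is a
matter of calculus.

\begin{lemma}\label{lem:shift}
For stretched exponential weights,
$m-\mu\sim\gamma\sigma^2(\rho-\rc)^{\gamma-1}v^\gamma$. The minimizer
$\Delta_L$ is unique, and $\Delta_L=m-\mu+o(1)$.
\end{lemma}

Both results are proved in Section \ref{sec:bulk}.

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Proposition \ref{prop:bulk}, we have $T_L=n-S$ with probability tending to
$1$, and we may compute limit laws of the bulk under $\bbQ_t$.

For algebraic weights, $m-T_L=S-\rc v$ and $t=0$. We may replace $S$ by $N$
under $\bbP$, since
\begin{equation}\label{eq:nolarge}
\bbP(S\neq N)\leq v\sum_{j>K}a_j\leq\frac vK\sum_{j>K}\theta_j\longrightarrow0 .
\end{equation}
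If $\alpha>2$, the central limit theorem applies to $N=\sum_xH_x$. If
$\alpha<2$, let $y=v^{1/\alpha}$. For imaginary $s$, Eq.~\eqref{eq:poisson}
gives
\[
\bbE\,\e{-s(N-\rc v)/y}=\exp\Bigl\{\frac1y\sum_j
\bigl(\e{-sj/y}-1+sj/y\bigr)(j/y)^{-1-\alpha}\Bigr\}.
\]
This Riemann sum converges to the integral in \eqref{eq:stable}, as the
integrand is dominated by the decreasing integrable function
$C\min(u^{1-\alpha},u^{-\alpha})$.

For stretched exponential weights, $\mu-T_L=S-vb_K(t)$ by \eqref{eq:tilt}. Let
$y=\sigma\sqrt v$. By \eqref{eq:dom} and dominated convergence,
\[
\bbE_{\bbQ_t}\,\e{\ii u(S-vb_K(t))/y}
=\exp\Bigl\{v\sum_{j\leq K}a_j\e{tj}\bigl(\e{\ii uj/y}-1-\ii uj/y\bigr)\Bigr\}
\longrightarrow\e{-u^2/2}.
\]
So $(T_L-\mu)/y$ is asymptotically standard normal. Lemma \ref{lem:shift}
allows us to replace $\mu$ by $m-\Delta_L$, and by $m$ if $\gamma<\frac12$.
This proves (a)--(c) for $T_L$.

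We turn to $M_L$. Under $\bbQ_t$, the bulk occupations
$H_x'=\sum_{j\leq K}jR_{xj}$ are i.i.d. They converge in law to $H$, because
$\sum_j|a_j\e{tj}\one_{\{j\leq K\}}-a_j|\to0$. They are stochastically
dominated by the variable $\bar H$ defined like $H$ with weights
$\bar\theta_j$. As $\bar H$ is integrable,
\[
\bbQ_t\bigl(\max_xH_x'>K\bigr)\leq v\,\bbP(\bar H>K)\longrightarrow0 .
\]
Hence $M_L=T_L+H_X'$ with $\bbP_{L,n}$-probability tending to $1$, where $X$ is
the site of the large component. By \eqref{eq:model}, given that there is
exactly one such component, $X$ is uniform and independent of $\omega$.
Therefore $M_L-T_L\todi H$, and (a)--(c) hold for $M_L$ as well.
\end{proof}

\subsection{The law of the bulk}
\label{sec:bulk}

Let $B=N-S$ be the mass of the components larger than $K$. Either $B=0$, or
$B>2K$, or the event
\[
G=\{K<B\leq2K\}
\]
occurs. On $G$ there is exactly one large component, since two would weigh more
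than $2K$. Thus $\bbP(B=j)=va_j\,\bbP(B=0)$ for $K<j\leq2K$. Since $B$ and
$\omega$ are independent under $\bbP$, we get for every set $A$ of bulk
configurations
\begin{equation}\label{eq:key}
\bbP(\omega\in A,\,G,\,N=n)
=v\,\bbP(B=0)\;\bbE\bigl[a_{n-S}\,\one_{\{K<n-S\leq2K\}}\one_{\{\omega\in A\}}\bigr].
\end{equation}
The right side confines $S$ only to a window of macroscopic width. This is why
no local limit theorem is needed.

We first rule out the other two possibilities. The tool is the exponential
Markov inequality for truncated sums, which is standard in the study of heavy
tails \cite{SNagaev,Janson,BKLP}.

\begin{lemma}\label{lem:one}
$\bbP_{L,n}(G)\to1$.
\end{lemma}

\begin{proof}
Eq.~\eqref{eq:nolarge} holds for both types of weights, so $\bbP(B=0)\to1$. By
the law of large numbers for $N$, we have $(n-S)/m\to1$ in $\bbP$-probability.
Then \eqref{eq:key} yields
\begin{equation}\label{eq:crude}
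\bbP(N=n)\geq
\begin{cases}
c\,v^{-\alpha}&\text{(algebraic weights)},\\
\exp\bigl(-(1+o(1))m^\gamma\bigr)&\text{(stretched exponential weights)}.
\end{cases}
\end{equation}
We show that $\bbP(B>2K,N=n)$ and $\bbP(B=0,N=n)$ are of smaller order. From
\eqref{eq:poisson} and $\e{u}-1\leq u\e{u}$, we have for all real $s$ and $y$
\begin{equation}\label{eq:markov}
\bbP(sS_k\geq sy)\leq\e{-sy}\,\bbE\,\e{sS_k}
\leq\exp\bigl(-s\,[y-vb_k(s)]\bigr).
\end{equation}

If $B>2K$ and $N=n$, then $S\leq\rc v-m/3$. Taking $k=K$ and a fixed $s<0$
close to $0$ in \eqref{eq:markov}, we see that this has probability at most
$\e{-cv}$.

If $B=0$ and $N=n$, then $S=n$. For stretched exponential weights, we take
$k=K$ and $s=t_+$. As $b_K(t_+)\to\rc$,
\[
\bbP(S=n)\leq\exp\bigl(-(1+o(1))\,t_+m\bigr)
=\exp\bigl(-(1+o(1))(\tfrac43)^{1-\gamma}m^\gamma\bigr),
\]
which is negligible compared with \eqref{eq:crude}.

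For algebraic weights, fix $0<\eta<\alpha-1$ and
$0<\delta<\min(\frac23,\eta/\alpha)$. We take $k=\delta m$ and
$s=\eta k^{-1}\log(1+k)$. By concavity of the logarithm,
$\e{sj}\leq(1+j)^\eta$ for $j\leq k$, so $b_k(s)\to\rc$ by dominated
convergence. Then \eqref{eq:markov} gives
$\bbP(S_k\geq n)\leq v^{-\eta/\delta+o(1)}=o(v^{-\alpha})$. If $S_k<S$, some
component has size in $(k,K]$. By the first identity in \eqref{eq:poisson},
\begin{align*}
\bbP(S_k<S=n)&\leq\sum_{k<j\leq K}\bbE\bigl[R_j\one_{\{S=n\}}\bigr]
=\sum_{k<j\leq K}va_j\,\bbP(S=n-j)\\
&\leq vk^{-1-\alpha}\,\bbP(n-S\leq K)=o(v^{-\alpha}).\qedhere
\end{align*}
\end{proof}

It remains to absorb the factor $a_{n-S}$ in \eqref{eq:key}. We use Cram\'er's
exponential change of measure; see \cite{BBY} for another application of it to
truncated variables.

\begin{proof}[Proof of Proposition \ref{prop:bulk}]
The first claim follows from Lemma \ref{lem:one}, which also allows us to
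condition on $G$. Let $D=S-(n-\mu)$, and extend $a_j$ to real arguments by its
formula. By \eqref{eq:key}, the law of $\omega$ under
$\bbP_{L,n}(\,\cdot\mid G)$ has a density with respect to $\bbQ_t$ that is
proportional to
\[
W=\frac{a_{\mu-D}}{a_\mu}\,\e{-tD}\,\one_{\{K<\mu-D\leq2K\}} .
\]
It is enough to prove that $W\to1$ in $L^1(\bbQ_t)$. For algebraic weights this
is clear, because $W$ is bounded and $D/\mu\to0$ in probability.

For stretched exponential weights, the indicator forces $|D|\leq\mu/2$, and
where it does not vanish,
\[
W=(1-D/\mu)^{\beta-1}\exp\bigl(\mu^\gamma-tD-(\mu-D)^\gamma\bigr).
\]
For $y>0$ we have
\[
0\leq1+\gamma(y-1)-y^\gamma\leq(1-\gamma)(y-1)^2 .
\]
The first inequality is the concavity of $y^\gamma$. The second is the tangent
bound $y^{\gamma-1}\geq1-(1-\gamma)(y-1)$, multiplied by $y$. We take
$y=1-D/\mu$ and recall that $t=\gamma\mu^{\gamma-1}$. This gives
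\begin{equation}\label{eq:quadratic}
0\leq\mu^\gamma-tD-(\mu-D)^\gamma\leq\kappa D^2,\qquad
\kappa=(1-\gamma)\mu^{\gamma-2}=o(1/v).
\end{equation}
Under $\bbQ_t$, the variable $D$ has mean $0$ by \eqref{eq:tilt} and variance
$O(v)$ by \eqref{eq:dom}. Hence $W\to1$ in probability.

We now check uniform integrability. If $|s|\leq\kappa\mu$, then
$t+|s|\leq\mu^{\gamma-1}\leq t_+$. Using $\e{u}-1-u\leq u^2\e{|u|}$ and
\eqref{eq:dom},
\[
\log\bbE_{\bbQ_t}\e{sD}=v\sum_{j\leq K}a_j\e{tj}\bigl(\e{sj}-1-sj\bigr)
\leq vs^2\sum_jj\bar\theta_j=Cvs^2 .
\]
For $0\leq u\leq\mu/2$ we may take $s=\pm2\kappa u$ in Markov's inequality.
Since $\kappa v\to0$,
\[
\bbQ_t(|D|\geq u)\leq2\exp\bigl(-2\kappa u^2+4Cv\kappa^2u^2\bigr)
\leq2\exp\bigl(-\tfrac32\kappa u^2\bigr).
\]
Thus $W'=\e{\kappa D^2}\one_{\{|D|\leq\mu/2\}}$ satisfies
$\bbQ_t(W'\geq r)\leq2r^{-3/2}$ for all $r\geq1$. By \eqref{eq:quadratic} we
have $W\leq CW'$, so $W$ is uniformly integrable.
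\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:shift}]
Let $\tau=(m-\mu)/v$, which equals $b_K(t)-\rc$ by \eqref{eq:tilt}. We expand
$\e{tj}$ to order $p-1$ in $b_K(t)$. The remainder is $O(t^p)$ by
\eqref{eq:dom}, and the missing terms $j>K$ are smaller than any power of
$1/v$. So $\tau$ is given by the first $p-1$ terms of $\psi(t)$, up to
$O(t^p)$. In particular $\tau\sim\sigma^2t$, which is the first claim.

By the definition of $I$, we also have $I'(\tau)=t+O(t^p)$. Here $t^p=o(1/v)$,
because $p(1-\gamma)>1$. Therefore
\[
f_L'(m-\mu)=-t+I'\bigl(\tau+O(t/v)\bigr)=o(1/v).
\]
Since $I''(0)=\sigma^{-2}$, we have $f_L''\geq c/v$ on $[0,\eps v]$ if $\eps$
is small. The point $m-\mu$ lies in this interval, at a distance from the
endpoints that tends to infinity. Hence $f_L$ has a unique minimizer there, and
it is within $o(1)$ of $m-\mu$.
\end{proof}

\end{document}
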